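\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{known}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The Clifford indices of modular curves in all ranks:\\ a spectral approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a modular curve or a Shimura curve of genus $g$, attached to a
congruence group, and let $\Omega$ be its hyperbolic area measure. We use
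$\Omega$-balanced metrics to study the sections of semistable bundles of
arbitrary rank on $X$. When $g$ is large, we show (see Theorem 1) that all the
higher rank Clifford indices of $X$ lie between $g/9$ and $g/2$. This extends to
vector bundles the gonality bound of Zograf and Abramovich. It also gives
explicit curves over $\mathbb Q$ on which Mercat's conjecture holds up to an
absolute factor, in all ranks at once. We show moreover that the number of
sections per unit of rank differs from the Riemann--Roch lower bound by $o(g)$,
uniformly in the bundle (see Theorem 2). As a further application, we bound the
first eigenvalue of curves on K3 surfaces.
\end{abstract}

\section{The higher rank Clifford indices}\label{intro}

We begin with the definition of the higher rank Clifford indices and with what
is known about their size. We then describe the curves that we shall study and
state the two main results, Theorems \ref{main} and \ref{main2}.

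Let $X$ be a compact Riemann surface of genus $g$. For a holomorphic vector
bundle $E$ on $X$, we write
$$\mu(E)=\frac{\deg E}{\rk E},\qquad h(E)=\frac{\dim H^0(X,E)}{\rk E},\qquad
\gamma(E)=\mu(E)-2h(E)+2 .$$
The following invariants were introduced by H. Lange and P. Newstead \cite{LN}.

\begin{definition}
Assume $g\ge4$. The Clifford index of rank $r$ of $X$ is
$$\Cliff_r(X)=\min\{\gamma(E):\ E\text{ semistable},\ \rk E=r,\ h(E)\ge2,\
\mu(E)\le g-1\}.$$
\end{definition}

For $r=1$ this is the classical Clifford index. Every curve carries a pencil of
degree at most $(g+3)/2$, and direct sums of copies of a line bundle are
semistable. Hence
\begin{equation}\label{upper}
\Cliff_r(X)\le\Cliff_1(X)\le\frac{g-1}{2}.
\end{equation}
A conjecture of V. Mercat \cite{Me} predicts that the first inequality is an
equality. It holds in rank $2$ for the general curve, by the work of B. Bakker
and G. Farkas \cite{BF}, but it fails for special curves, as G. Farkas and
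A. Ortega showed \cite{FO}. When the rank is allowed to grow with the genus, the
failure can be very large.

\begin{known}[S. Feyzbakhsh and C. Li \cite{FL}]\label{K3}
Let $X$ be a smooth curve of genus $g$ which generates the Picard group of a K3
surface, and let $g\ge r^2\ge4$. Then
$$\Cliff_r(X)=\frac2r\Big(g-1-\Big\lfloor\frac gr\Big\rfloor\Big).$$
This value is attained by a semistable bundle of rank $r$ and degree $2g-2$ with
$r+\lfloor g/r\rfloor$ independent sections.
\end{known}

These curves have the largest possible classical Clifford index \cite{La}, and
yet $\Cliff_r$ drops to about $2\sqrt g$ for $r=\lfloor\sqrt g\rfloor$. It is
also proved in \cite{FL} that it drops no further, and that $\Cliff_r=d-4$ for a
smooth plane curve of degree $d\ge5$. The rank-independent lower bounds that we
know of in the literature are all of order at most $\sqrt g$. One would thus like
to exhibit curves for which $\inf_r\Cliff_r$ is comparable to $g$. Specialization
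arguments are of no help for a given curve: as $r$ varies they exclude countably
many subvarieties of the moduli space, and these could contain every curve
defined over a number field.

In rank one, the standard explicit examples come from arithmetic. Let
$\Gamma\subset\PSL_2(\mathbb R)$ be a lattice acting on the hyperbolic plane
$\mathbb H$. We denote by $X_\Gamma$ the compact Riemann surface obtained by
adding the cusps to $\Gamma\backslash\mathbb H$.

\begin{definition}
We call $X_\Gamma$ a congruence curve if $\Gamma$ is an arithmetic lattice which
contains a principal congruence subgroup.
\end{definition}

Examples are the modular curves $X_0(n)$, $X_1(n)$, $X(n)$ and the Shimura curves
over all totally real fields. Throughout the paper we set
$$\lambda_0=\frac14-\Big(\frac7{64}\Big)^2=\frac{975}{4096}.$$
P. Zograf \cite{Zo} and D. Abramovich \cite{Ab} combined the eigenvalue
inequality of \cite{YY,LY} with bounds towards Selberg's conjecture. With the
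constant available today, their argument shows that a congruence curve has
gonality at least $\lambda_0(g-1)/2$. By a theorem of M. Coppens and G. Martens
\cite{CM}, its classical Clifford index is then at least $\lambda_0(g-1)/2-3$.
Our first result is that asymptotically the same bound holds in every rank.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there exists $g_0$ with the following property. If $X$
is a congruence curve of genus $g\ge g_0$, then for all $r\ge1$,
$$\Big(\frac{975}{8192}-\varepsilon\Big)(g-1)\le\Cliff_r(X)\le\frac{g-1}{2}.$$
In particular $\Cliff_r(X)\ge g/9$ for all $r$ as soon as $g$ is large enough.
\end{theorem}

Thus the order of growth is determined, and $\Cliff_r(X)\ge\frac29\Cliff_1(X)$
for all $r$. We do not prove Mercat's equality for these curves, and we do not
claim that the constant is optimal.

Neither step of the rank one argument carries over directly. A bundle with
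$h(E)\ge2$ need not contain a pencil, and passing to its determinant loses a
factor $r$. Moreover, the theorem of Coppens and Martens concerns only line
bundles. The two steps are replaced by the two parts of the next result.

\begin{theorem}\label{main2}
Let $X$ be a congruence curve of genus $g$ and let $E$ be a semistable bundle of
any rank on $X$.
\begin{enumerate}
\item If $h(E)>1$, then $\mu(E)\ge\lambda_0\big(1-\frac1{h(E)}\big)(g-1)$.
\item For every $\varepsilon>0$ there exists $g_0$, depending only on
$\varepsilon$, such that for $g\ge g_0$,
$$0\le h(E)-\max\{0,\mu(E)-g+1\}\le\varepsilon g .$$
\end{enumerate}
\end{theorem}

For comparison, Clifford's theorem bounds the middle term in part 2 only by about
$g/2$.

In Section \ref{balanced} we attach to $E$ an $\Omega$-balanced map to a
Grassmannian, and we deduce an eigenvalue inequality which is valid on any curve.
Section \ref{bergman} contains an estimate for the Bergman function of a stable
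bundle and the proof of Theorem \ref{main2}. Theorem \ref{main} is proved in
Section \ref{proof}. In Section \ref{other} we turn to curves on K3 surfaces and
discuss a possible generalization.

\section{$\Omega$-balanced spaces of sections}\label{balanced}

In this section $X$ is any compact Riemann surface, and $\Omega$ is a positive
measure on $X$ without atoms, of finite mass $A>0$. We denote by
$\lambda_1(\Omega)$ the largest constant such that
\begin{equation}\label{poincare}
\lambda_1(\Omega)\int_X f^2\,\Omega\le\int_X|df|^2
\end{equation}
for all smooth real functions $f$ with $\int_Xf\,\Omega=0$. The right hand side
is the Dirichlet integral, which depends only on the complex structure. Our aim
is the following inequality.

\begin{theorem}\label{hersch}
If $E$ is semistable and $h(E)>1$, then
$$\lambda_1(\Omega)\,A\,\Big(1-\frac1{h(E)}\Big)\le4\pi\,\mu(E).$$
\end{theorem}

The use of a balanced map as a test function goes back to J. Hersch \cite{He},
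and to J.-P. Bourguignon, P. Li and S.-T. Yau \cite{BLY}. The closest earlier
result is due to C. Arezzo, A. Ghigi and A. Loi \cite{AGL}. Building on
X. Wang's balanced metrics \cite{Wa}, they proved this inequality for globally
generated bundles whose Gieseker point is stable. We need it for all semistable
bundles and for measures with cusps, so we give a complete proof. Balancing with
respect to a fixed measure is taken from \cite{BLY} and S.K. Donaldson \cite{D2}.

For a subspace $W\subset H^0(X,E)$, let $F_W\subset E$ be the image of the
evaluation map $W\otimes\mathcal O_X\to E$. This sheaf is torsion free, so it is
a vector bundle, and it is generated by $W$. We write $\rho(W)=\rk F_W$.

\begin{definition}
A nonzero subspace $W$ is stable if
$$\frac{\dim W'}{\rho(W')}<\frac{\dim W}{\rho(W)}$$
for all subspaces $0\ne W'\subsetneq W$.
\end{definition}

Fix a basis $s_1,\dots,s_N$ of $W$ and put $\rho=\rho(W)$. In a local holomorphic
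frame of $F_W$, these sections are the columns of a holomorphic $\rho\times N$
matrix $S$, which has rank $\rho$ at every point. The matrix
\begin{equation}\label{P}
P=S^*(SS^*)^{-1}S
\end{equation}
does not depend on the frame. It defines a smooth map from $X$ to the orthogonal
projections of rank $\rho$ in $\mathbb C^N$. We say that the basis is
$\Omega$-balanced if
\begin{equation}\label{bal}
\int_XP\,\Omega=\frac{\rho A}{N}\,\Id .
\end{equation}

\begin{proposition}\label{exist}
A stable subspace $W$ has an $\Omega$-balanced basis.
\end{proposition}

\begin{proof}
We may assume $N\ge2$. For a positive Hermitian $N\times N$ matrix $Q$ with
$\det Q=1$, set
$$\Phi(Q)=\int_X\log\frac{\det(SQS^*)}{\det(SS^*)}\,\Omega .$$
The integrand is a smooth function of $(x,Q)$, so $\Phi$ is smooth. We claim that
$\Phi$ attains its minimum.

Let $B\ne0$ be Hermitian and trace free. After a unitary change of basis, $B$ is
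diagonal with entries $b_1\ge\dots\ge b_N$. The Cauchy--Binet formula gives
$$\det(Se^{tB}S^*)=\sum_{|I|=\rho}e^{tb_I}|S_I|^2,\qquad b_I=\sum_{i\in I}b_i,$$
where the $S_I$ are the maximal minors of $S$. Hence $t\mapsto\Phi(e^{tB})$ is
convex, and it vanishes at $t=0$. For $t>0$, the integrand of $\Phi(e^{tB})/t$ is
bounded by $\max_I|b_I|$. As $t\to+\infty$, it tends to
$\max\{b_I:S_I(x)\neq0\}$ at the point $x$. A minor which is not identically zero
has finitely many zeros, and $\Omega$ has no atoms. By dominated convergence,
$$\lim_{t\to+\infty}\frac{\Phi(e^{tB})}{t}=A\max\{b_I:\ S_I\not\equiv0\}.$$

Let $W_j$ be the span of $s_1,\dots,s_j$, and let $I$ be the set of indices $j$
such that $\rho(W_j)>\rho(W_{j-1})$. Then $S_I\not\equiv0$. Summing by parts and
using $\tr B=0$, we find
$$b_I=\sum_{j=1}^{N-1}(b_j-b_{j+1})\Big(\rho(W_j)-\frac{j\rho}{N}\Big).$$
This is positive, because $W$ is stable and the $b_j$ are not all equal.

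So for each $B$ of norm one there is $t_B>0$ with $\Phi(e^{t_BB})>1$. By
continuity and convexity, $\Phi(e^{tB'})>1$ for all $t\ge t_B$ and all $B'$ close
to $B$. Since the unit sphere is compact, $\Phi>1$ outside a compact set. As
$\Phi(\Id)=0$, the claim follows.

Let $Q$ be a minimum point. Replacing $S$ by $SQ^{1/2}$, we may assume that
$Q=\Id$. Differentiating $\Phi(e^{tB})$ at $t=0$ gives $\int_X\tr(BP)\,\Omega=0$
for all trace free Hermitian $B$. Thus $\int_XP\,\Omega$ is a scalar matrix, and
its trace is $\rho A$.
\end{proof}

We equip matrices with the Hilbert--Schmidt norm.

\begin{lemma}\label{energy}
For any basis of $W$, one has $\int_X|dP|^2=4\pi\deg F_W$.
\end{lemma}

\begin{proof}
Let $z=x+\sqrt{-1}\,y$ be a local coordinate, and put $G=SS^*$ and
$S'=\partial_zS$. From (\ref{P}),
$$\partial_{\bar z}P=(\Id-P)\,S'^*G^{-1}S .$$
Therefore
$$|\partial_{\bar z}P|^2=\tr\big(G^{-1}S'(\Id-P)S'^*\big)
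=\partial_z\partial_{\bar z}\log\det G .$$
Since $P$ is Hermitian,
$|\partial_xP|^2+|\partial_yP|^2=4|\partial_{\bar z}P|^2$. Finally,
$(\det G)^{-1}$ is a Hermitian metric on $\det F_W$, with first Chern form
$\frac1\pi\,\partial_z\partial_{\bar z}\log\det G\;dx\wedge dy$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{hersch}.} \ The ratio $\dim W/\rho(W)$ takes
finitely many values on the nonzero subspaces of $H^0(X,E)$. Among the subspaces
on which it is maximal, choose $W$ of smallest dimension. Then $W$ is stable.
Writing $N=\dim W$ and $\rho=\rho(W)$, we also have $N/\rho\ge h(E)$.

Take an $\Omega$-balanced basis of $W$. By (\ref{bal}), the real and imaginary
parts of the entries of $P-\frac\rho N\Id$ have mean zero. At every point,
$$\Big|P-\frac\rho N\Id\Big|^2=\rho\Big(1-\frac\rho N\Big).$$
We apply (\ref{poincare}) to each of these functions and sum. Lemma \ref{energy}
then gives
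$$\lambda_1(\Omega)\,A\,\rho\Big(1-\frac\rho N\Big)\le4\pi\deg F_W .$$
Since $E$ is semistable, $\deg F_W\le\rho\,\mu(E)$, and the result follows. \qed

\begin{remark}
Let $\alpha>0$ and let $(E,V)$ be an $\alpha$-semistable coherent system with
$\dim V>\rk E$. The same inequality holds with $h=\dim V/\rk E$ in place of
$h(E)$. Indeed, choose $W$ inside $V$. Then
$\mu(F_W)+\alpha N/\rho\le\mu(E)+\alpha h$ and $N/\rho\ge h$, so again
$\mu(F_W)\le\mu(E)$.
\end{remark}

\section{The Bergman function and the proof of Theorem 2}\label{bergman}

Theorem \ref{hersch} bounds $\mu(E)$ from below. To control $\gamma(E)$ we also
need an upper bound for $h(E)$.

From now on $\Gamma\subset\PSL_2(\mathbb R)$ is a lattice, $X=X_\Gamma$, and
$\Omega$ is the area measure of the metric of curvature $-1$ on
$\Gamma\backslash\mathbb H$. Elliptic points and cusps are allowed. The
Gauss--Bonnet formula gives
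\begin{equation}\label{GB}
4\pi(g-1)\le A .
\end{equation}
If $x$ is the image of $z\in\mathbb H$, we put
$\inj(x)=\frac12\min_{\sigma\in\Gamma\setminus\{1\}}d(z,\sigma z)$. We set
$\inj=0$ at the cusps. For $R>0$, let
$$X_R=\{x\in X:\ \inj(x)\ge R\},\qquad
\varepsilon_R=\frac{\Omega(X\setminus X_R)}{A}.$$
The set $X_R$ is compact and contains no cusp and no elliptic point. The open
ball of radius $R$ around one of its points is isometric to a ball of
$\mathbb H$. For $\kappa\ge0$ we define
\begin{equation}\label{m}
m_\kappa(R)=\int_0^R\frac{2\pi\sinh t}{\cosh^{2\kappa}(t/2)}\,dt
=4\pi\int_1^{\cosh^2(R/2)}\frac{du}{u^{\kappa}} .
\end{equation}
This function is decreasing in $\kappa$. Note that
$m_1(R)=8\pi\log\cosh(R/2)$ is unbounded in $R$.

\subsection{The estimate for an arbitrary lattice}

We use the theorem of Narasimhan and Seshadri \cite{NS} in the form given in
\cite{D1}.

\begin{known}\label{NS}
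A stable bundle on a compact Riemann surface admits a smooth Hermitian metric
whose curvature is a scalar $2$-form times the identity.
\end{known}

Near each point, such a metric reads $e^{-\phi_0}\Id$ in a suitable holomorphic
frame. The local forms $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi_0$ glue to
a form on $X$, whose integral is the slope of the bundle.

\begin{proposition}\label{upperh}
Assume $\varepsilon_1<1$. Let $E$ be semistable of slope $\mu\ge0$, and put
$\kappa=\dfrac{4\pi\mu}{(1-\varepsilon_1)A}$. Then for all $R\ge1$,
$$h(E)\le A\Big(\frac1{m_\kappa(R)}+\frac{\varepsilon_R}{m_\kappa(1)}\Big).$$
\end{proposition}

The local part of the argument is a Bergman kernel version of the method of
D. DeGeorge and N. Wallach \cite{DW} for limit multiplicities. The difficulty is
the thin part of $X$, where that method gives no bound. We avoid it by moving all
the curvature of $E$ into $X_1$.

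\begin{proof}
The Jordan--H\"older factors of $E$ are stable of slope $\mu$, and $\dim H^0$ is
subadditive in exact sequences. So we may assume that $E$ is stable. Let $r$ be
its rank.

\smallskip\noindent{\it The metric.} The measure
$\frac\kappa{4\pi}\mathbf 1_{X_1}\Omega$ has mass $\mu$, and its density in local
coordinates on $X$ is bounded. Solving a Poisson equation on $X$, we find a
function $\psi$ of class $C^1$ such that, in the sense of currents,
$$\frac{\sqrt{-1}}{2\pi}\partial\bar\partial(\phi_0+\psi)
=\frac\kappa{4\pi}\mathbf 1_{X_1}\Omega .$$
We multiply the metric of Theorem \ref{NS} by $e^{-\psi}$. A holomorphic section
$s$ then has locally the norm
$$|s|^2=e^{-\phi}|f|^2,\qquad\phi=\phi_0+\psi,$$
where $f$ is holomorphic with values in $\mathbb C^r$. The function $\phi$ is
harmonic on $X\setminus X_1$. Away from the cusps and the elliptic points, it
satisfies $\Delta\phi\le\kappa$, where $\Delta$ is the hyperbolic Laplacian.

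Let $(s_i)$ be an orthonormal basis of $H^0(X,E)$ for the norm
$\|s\|^2=\int_X|s|^2\,\Omega$. The Bergman function $\mathcal B=\sum_i|s_i|^2$ is
continuous on $X$, and
\begin{equation}\label{trace}
\int_X\mathcal B\,\Omega=\dim H^0(X,E).
\end{equation}

\smallskip\noindent{\it The thick part.} Let $x\in X_R$, and let $t$ denote the
distance to $x$ on the ball $D$ of radius $R$ around $x$. One has
$\Delta\big(2\log\cosh(t/2)\big)=1$. Hence, for a nonzero holomorphic section
$s$, the function
$$\log\big(|s|^2\cosh^{2\kappa}(t/2)\big)
=\log|f|^2+\big(2\kappa\log\cosh(t/2)-\phi\big)$$
is subharmonic on $D$, and so is its exponential. In the disc model centered at
$x$, the level sets of $t$ are Euclidean circles. Therefore the mean of $|s|^2$
on the circle of radius $t$ is at least $|s(x)|^2\cosh^{-2\kappa}(t/2)$.
Integrating in $t$ gives
$$m_\kappa(R)\,|s(x)|^2\le\int_D|s|^2\,\Omega\le\|s\|^2 .$$
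Now $\mathcal B(x)$ is the squared Hilbert--Schmidt norm of the evaluation map
$H^0(X,E)\to E_x$, and this map has rank at most $r$. We obtain
\begin{equation}\label{thick}
\mathcal B\le\frac r{m_\kappa(R)}\quad\text{on }X_R,\qquad\text{for all }R\ge1 .
\end{equation}

\smallskip\noindent{\it The thin part.} On the open set $X\setminus X_1$, which
contains the cusps and the elliptic points, $\phi$ is harmonic. So $\mathcal B$
is subharmonic there. Since $X$ is connected and $X_1\neq\emptyset$, the maximum
principle shows that $\mathcal B$ attains its maximum on $X_1$. By (\ref{thick})
with $R=1$,
\begin{equation}\label{thin}
\mathcal B\le\frac r{m_\kappa(1)}\quad\text{on }X .
\end{equation}

To conclude, we insert in (\ref{trace}) the bound (\ref{thick}) on $X_R$ and the
bound (\ref{thin}) on its complement.
\end{proof}

\begin{corollary}\label{delta}
Assume $\varepsilon_1<1$, and put
$$\kappa_\Gamma=\frac1{1-\varepsilon_1},\qquad
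\delta(\Gamma)=\inf_{R\ge1}\Big(\frac1{m_{\kappa_\Gamma}(R)}
+\frac{\varepsilon_R}{m_{\kappa_\Gamma}(1)}\Big).$$
Then every semistable bundle $E$ on $X_\Gamma$ satisfies
$$0\le h(E)-\max\{0,\mu(E)-g+1\}\le\delta(\Gamma)A .$$
\end{corollary}

\begin{proof}
The first inequality is the Riemann--Roch theorem. If $\mu(E)<0$, then $E$ has no
section. If $0\le\mu(E)\le g-1$, then $\kappa\le\kappa_\Gamma$ by (\ref{GB}), and
Proposition \ref{upperh} applies. If $\mu(E)>g-1$, Serre duality gives
$$h(E)=\mu(E)-g+1+h(K_X\otimes E^*),$$
and $K_X\otimes E^*$ is semistable of slope less than $g-1$.
\end{proof}

\subsection{Congruence curves}

We need two facts about congruence lattices. The first is due to H. Kim and
P. Sarnak \cite{KS} over $\mathbb Q$, and to V. Blomer and F. Brumley \cite{BB}
over any number field. It is transferred to quaternion algebras by the
Jacquet--Langlands correspondence.

\begin{known}\label{gap}
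Let $\Gamma$ be a congruence arithmetic lattice. On the orthogonal complement of
the constants in $L^2(\Gamma\backslash\mathbb H)$, the spectrum of $-\Delta$ is
contained in $[\lambda_0,+\infty)$.
\end{known}

A smooth function on $X_\Gamma$ is bounded and has finite Dirichlet integral, so
it belongs to the form domain of $\Delta$. Thus $\lambda_1(\Omega)\ge\lambda_0$
in the notation of (\ref{poincare}).

The second fact is the Benjamini--Schramm convergence of congruence orbifolds,
proved by M. Fr\k{a}czyk and J. Raimbault \cite[Theorem A]{FR}.

\begin{known}\label{BS}
Let $(\Gamma_j)$ be a sequence of congruence arithmetic lattices of
$\PSL_2(\mathbb R)$ whose covolumes tend to infinity. Then
$\varepsilon_R(\Gamma_j)\to0$ for every $R>0$.
\end{known}

\noindent{\sl Proof of Theorem \ref{main2}.} \ Part 1 follows from Theorem
\ref{hersch}, Theorem \ref{gap} and (\ref{GB}).

For part 2, we first apply Theorem \ref{hersch} to a line bundle of degree $g+1$.
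Such a bundle has at least two independent sections, so
\begin{equation}\label{area}
A\le\frac{8\pi}{\lambda_0}(g+1).
\end{equation}
By Corollary \ref{delta}, it is now enough to prove that $\delta(\Gamma_j)\to0$
for every sequence of congruence lattices whose genera tend to infinity. The
covolumes tend to infinity by (\ref{GB}), so Theorem \ref{BS} applies. It gives
$\kappa_{\Gamma_j}\to1$ and, for each fixed $R\ge1$,
$$\limsup_{j\to\infty}\delta(\Gamma_j)\le\frac1{m_1(R)}
=\frac1{8\pi\log\cosh(R/2)} .$$
We conclude by letting $R\to\infty$. \qed

\subsection{An effective bound for $X(n)$}

For the principal congruence subgroups of the modular group, a direct computation
replaces Theorem \ref{BS} and gives a rate.

\begin{proposition}\label{Xn}
There is an effective absolute constant $C$ such that, for $n\ge8$, every
semistable bundle $E$ on $X(n)$ satisfies
$$h(E)\le\max\{0,\mu(E)-g+1\}+\frac{Cg}{\log n}.$$
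\end{proposition}

\begin{proof}
Let $\nu$ be the index of $\Gamma(n)$ in $\PSL_2(\mathbb Z)$. Then $A=\pi\nu/3$,
and there are $\nu/n$ cusps, each of width $n$. The trace of an element of
$\Gamma(n)$ is congruent to $2$ modulo $n^2$. So a nontrivial element is either
parabolic, or hyperbolic with translation length at least
$2\operatorname{arccosh}(n^2/2-1)$.

Let $1\le R\le\frac12\log n$. Only parabolic elements can move a point by less
than $2R$. The translation $z\mapsto z+n$ does so exactly on the region
$\operatorname{Im}z>n/(2\sinh R)$, whose quotient by this translation has area
$2\sinh R$. Summing over the cusps,
$$\varepsilon_R\le\frac{6\sinh R}{\pi n}.$$
In particular $\varepsilon_1\le3/n$, and so $\kappa_\Gamma\le1+5/n$.

Take $R=\frac12\log n$. Then $\varepsilon_R\le n^{-1/2}$ and
$\cosh^2(R/2)\le\sqrt n$. By (\ref{m}),
$$m_{\kappa_\Gamma}(R)\ge n^{-5/(2n)}\,m_1(R)\ge c\log n$$
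for an absolute constant $c>0$. Hence $\delta(\Gamma(n))=O(1/\log n)$, and we
conclude by Corollary \ref{delta} and (\ref{area}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The upper bound is (\ref{upper}). For the lower bound, let $E$ be semistable with
$h(E)\ge2$ and $\mu(E)\le g-1$. Part 1 of Theorem \ref{main2} gives
$$\mu(E)\ge\frac{\lambda_0}{2}(g-1).$$
Part 2, applied with $\varepsilon/4$, gives $h(E)\le\varepsilon g/4$ for
$g\ge g_0$, where $g_0\ge4$ does not depend on $E$. Therefore
$$\gamma(E)\ge\frac{\lambda_0}{2}(g-1)-\frac{\varepsilon g}{2}
\ge\Big(\frac{975}{8192}-\varepsilon\Big)(g-1).$$
The last assertion follows since $975/8192>1/9$. \qed

\bigskip

The same argument gives an asymptotic version, in all ranks, of the theorem of
Coppens and Martens for these curves. Let $\gon_r(X)$ be the least slope of a
semistable bundle $E$ of rank $r$ with $h(E)\ge2$.

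\begin{corollary}
For every $\varepsilon>0$, every congruence curve $X$ of sufficiently large genus
$g$ has the following properties.
\begin{enumerate}
\item For all $r\ge1$, one has
$\gon_r(X)-\varepsilon g\le\Cliff_r(X)\le\gon_r(X)-2$.
\item Mercat's inequality $\gamma(E)\ge\Cliff_1(X)$ holds for every semistable
bundle $E$ with $(\frac12+\varepsilon)g\le\mu(E)\le g-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main2}, for large $g$ we have $\gamma(E)\ge\mu(E)-\varepsilon g$
whenever $E$ is semistable and $\mu(E)\le g-1$. Together with (\ref{upper}), this
gives part 2 and the first inequality of part 1. A bundle computing $\gon_r(X)$
has slope at most $\gon_1(X)\le g-1$ and satisfies $\gamma(E)\le\mu(E)-2$. This
gives the second inequality.
\end{proof}

\begin{remark}
The congruence hypothesis cannot be dropped. By Belyi's theorem, the
hyperelliptic curve $y^2=x^{2g+1}+1$ is of the form $X_\Gamma$ for a subgroup
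$\Gamma$ of finite index in $\PSL_2(\mathbb Z)$. For this curve $\Cliff_r\le0$
for all $r$.
\end{remark}

\section{Other curves and generalizations}\label{other}

\subsection{Curves on K3 surfaces}

Theorem \ref{hersch} can also be read as an upper bound for eigenvalues.

\begin{corollary}
Let $X$ be a smooth curve of genus $g\ge4$ which generates the Picard group of a
K3 surface. Then for every measure $\Omega$ as in Section \ref{balanced},
$$\lambda_1(\Omega)\,A\le\frac{16\pi(g-1)}{\lfloor\sqrt g\rfloor}.$$
In particular, $X$ is not a congruence curve if $g\ge289$.
\end{corollary}

\begin{proof}
Take $r=\lfloor\sqrt g\rfloor$ in Theorem \ref{K3}. We get a semistable bundle
$E$ with $h(E)\ge2$ and $\mu(E)=(2g-2)/r$, to which we apply Theorem
\ref{hersch}. If $X$ is a congruence curve, then
$\lambda_1(\Omega)A\ge4\pi\lambda_0(g-1)$ for the hyperbolic measure. This forces
$r\le4/\lambda_0<17$.
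\end{proof}

These curves are Brill--Noether general \cite{La}, so line bundles give only
$\lambda_1(\Omega)A=O(g)$ in Theorem \ref{hersch}. Bundles of large rank
therefore detect small eigenvalues which line bundles miss.

\subsection{Arbitrary lattices}

Arithmetic enters the proof only through Theorems \ref{gap} and \ref{BS}. For any
lattice with $g\ge4$ and $\varepsilon_1<1$, Theorem \ref{hersch} and Corollary
\ref{delta} give
\begin{equation}\label{general}
\Cliff_r(X_\Gamma)\ge\Big(\frac{\lambda_1(\Omega)}{8\pi}
-2\delta(\Gamma)\Big)A+2\qquad\text{for all }r\ge1 .
\end{equation}
Consider any sequence of lattices with $\lambda_1(\Omega)$ bounded below by a
positive constant and with $\varepsilon_R\to0$ for all $R$. By (\ref{general}),
$\inf_r\Cliff_r$ is comparable to the genus along this sequence.

In rank one the term $\delta(\Gamma)$ is unnecessary, by \cite{CM}. We expect
that no control on the injectivity radius is needed in higher rank either, but we
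have not been able to prove this.

\begin{conjecture}
There are absolute constants $c,C>0$ with the following property. For every
compact Riemann surface $X$ of genus at least $4$, every conformal metric on $X$
with area measure $\Omega$ of mass $A$, and every $r\ge1$,
$$\Cliff_r(X)\ge c\,\lambda_1(\Omega)\,A-C .$$
\end{conjecture}

\end{document}
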